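\documentclass{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}

\def\om{\omega}
\def\bo{\beta\omega}
\def\al{\alpha}
\def\cc{\mathfrak{c}}
\def\cR{\mathcal{R}}
\def\cB{\mathcal{B}}
\def\cl#1{\overline{#1}}
\def\es{\varnothing}
\def\rst{\mathbin{\upharpoonright}}

\newtheorem{assertion}{Statement}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Homogeneous Subspaces of Products\\ of Fewer Than Continuum Many $\beta\omega$ Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

In \cite{fro} Frol\'{\i}k showed that an infinite extremally disconnected compact space is never homogeneous, and in \cite{arh} Arhangel'skii showed that an extremally disconnected topological group has no infinite compact subsets. Both facts are instances of a more general one: a homogeneous extremally disconnected space has no infinite compact subsets (see \cite[Theorem~2(c)]{vd79} and \cite{rez}).

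In \cite{rez} Reznichenko passed from a single space to homogeneous subspaces $X$ of its powers. He proved that the compact subsets of $X$ are finite when $X\subset Y^3$ and $Y$ is an F-space. Assuming CH, he proved for every $\bo$ space $Y$ that they are finite when $X\subset Y^n$ and metrizable when $X\subset Y^\om$ \cite[Theorems~3 and~4]{rez}. He asked whether CH can be dropped, at least for F-spaces or extremally disconnected spaces \cite[Question~1]{rez}, and singled out the fourth power of an F-space as the first open case \cite[Question~2]{rez}.

In this paper both questions are answered affirmatively. We prove in ZFC that \emph{if $X$ is a homogeneous subspace of a product of fewer than $\cc$ many $\bo$ spaces, then every compact subset of $X$ has finite projections to all factors} (Theorem~\ref{main}). Hence such a compact set is finite for a finite product, metrizable for a countable product, and of weight at most $\lambda$ for a product of $\lambda$ spaces, $\om\le\lambda<\cc$ (Corollary~\ref{weight}). The range $\lambda<\cc$ is exact: homogeneous subspaces of $\cc$th powers of extremally disconnected spaces can contain compact sets of arbitrarily large weight (Theorem~\ref{example} and Corollary~\ref{exact}).

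In \cite{kun90} Kunen proved that a product of infinite compact F-spaces is not homogeneous. Groznova and Sipacheva \cite{gs} extended this theorem to an intermediate class, that of $\cR_2$-spaces. They also extended it to all compact $\bo$ spaces, provided that a free discrete ultrafilter exists (for example, if $\mathfrak d=\cc$). We remove this assumption: in ZFC, the factors of a homogeneous product of any number of $\bo$ spaces have no infinite compact subsets (Theorem~\ref{products}). A related result is Farah's theorem that maps from powers of compact spaces to $\bo$ spaces depend piecewise on one coordinate \cite{far}; it concerns maps defined on a whole product and is not used here.

The arguments for products of $\bo$ spaces in \cite{rez,gs} rest on selective or discrete ultrafilters, which make every sequence discrete on a large set. Such ultrafilters need not exist \cite{sh98}. We use instead points of $\bo$ which are intersections of long decreasing chains of closed sets. Each of these points lies in the closures of many prescribed sequences, and Shelah's club guessing theorem shows that any given continuous map makes one of the sequences discrete, apart from terms sent to the image of the point itself. This works when $\cc\ge\om_2$. When $\cc=\om_1$, Theorem~\ref{main} is essentially Reznichenko's, and we include a short version of his argument. Our way of keeping the sets of a chain large is a topological form of the method of independent families \cite{kun72}. Decreasing chains of another kind, related to the Rudin--Frol\'{\i}k order, were constructed by Butkovi\v{c}ov\'a \cite{but}.

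\section{Conventions, Definitions, and Notation}

By a space we mean a nonempty Tychonoff space, and maps between spaces are continuous. The set $\om=\{0,1,\dots\}$ is discrete, $\cc=2^\om$, and $A^*=\cl A\setminus A$ for $A\subset\om$, the closure being taken in $\bo$. The projection of a product to its $i$th factor is denoted by $\pi_i$, and the weight of $X$ by $w(X)$.

Following van Douwen \cite{vd81}, we call $Y$ a \emph{$\bo$ space} if every countably infinite discrete set $M\subset Y$ with compact closure has closure homeomorphic to $\bo$. Since $M$ is the set of isolated points of $\cl M$, this says that $\cl M=\beta M$. Thus,
\begin{itemize}
\item[$(*)$] in a $\bo$ space, disjoint subsets of a countable discrete set with compact closure have disjoint closures.
\end{itemize}
Extremally disconnected spaces are F-spaces, and F-spaces are $\bo$ spaces.

A free ultrafilter $p$ on $\om$ is \emph{selective} if each function on $\om$ is constant or one-to-one on a member of $p$. Such an ultrafilter is a $P$-point: for any $A_n\in p$, $n\in\om$, there is an $A\in p$ with $A^*\subset\bigcap_nA_n^*$. Two ultrafilters are \emph{equivalent} if a bijection between a member of the first and a member of the second carries one to the other.

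A map of a compact space $R$ onto $T$ is \emph{irreducible} if no proper closed subset of $R$ is mapped onto $T$. A set $F\subset 2^\Gamma$ \emph{depends on} $E\subset\Gamma$ if, whenever $x\in F$ and $x'\rst E=x\rst E$, we have $x'\in F$. We use the following standard facts \cite[2.3.15, 2.7.12, 3.1.C]{eng}:
\begin{itemize}
\item the cube $2^\Gamma$ is separable if $|\Gamma|\le\cc$;
\item the closure of an open subset of $2^\Gamma$ depends on a countable set;
\item a map of a compact space onto $T$ has an irreducible restriction to a closed subspace, still onto $T$.
\end{itemize}
A \emph{club} in a regular uncountable cardinal is a closed unbounded subset of it.

\section{Networks and Ultrafilters}

\begin{assertion}\label{emb}
Let $Y$ be a $\bo$ space. If a map $f\colon\bo\to Y$ is one-to-one on $\om$ and $f(\om)$ is discrete, then $f$ is an embedding. In particular, every infinite compact subset of $Y$ contains a copy of $\bo$.
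\end{assertion}

\begin{proof}
Distinct points $p,q\in\bo$ have disjoint members $A\in p$ and $B\in q$. By $(*)$, the sets $\cl{f(A)}\ni f(p)$ and $\cl{f(B)}\ni f(q)$ are disjoint. The second claim follows because every infinite space has a countably infinite discrete subset.
\end{proof}

\begin{definition}
Let $\lambda$ be an infinite cardinal, and let $t\in\bo$. A family $\cR$ of subsets of $\bo$ is a \emph{$\lambda$-directed network at $t$} if
\begin{itemize}
\item[(N1)] the members of $\cR$ are infinite closed sets containing $t$;
\item[(N2)] each neighborhood of $t$ contains a member of $\cR$;
\item[(N3)] the intersection of at most $\lambda$ members of $\cR$ contains a member of $\cR$.
\end{itemize}
A map defined on $\bo$ is \emph{$\cR$-trivial} if it is constant on some member of $\cR$.
\end{definition}

\begin{definition}
Networks $\cR$ at $t$ and $\cR'$ at $t'$ are \emph{incompatible} if the following holds for every $\bo$ space $Y$ and all maps $f,g\colon\bo\to Y$: if $f(t)=g(t')$, then $f$ is $\cR$-trivial or $g$ is $\cR'$-trivial.
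\end{definition}

\begin{assertion}\label{coord}
Let $\cR$ be a $\lambda$-directed network, and let $e\colon\bo\to\prod_{i\in I}Y_i$ be a one-to-one map, where $|I|\le\lambda$. Then $\pi_i\circ e$ is not $\cR$-trivial for some $i\in I$.
\end{assertion}

\begin{proof}
Otherwise, by (N3), $e$ would be constant on a member of $\cR$, which is infinite by (N1).
\end{proof}

For a selective ultrafilter $p$, the family $\cR_p=\{A^*:A\in p\}$ is an $\om$-directed network at $p$. The next proposition is the argument of \cite{rez} in this language.

\begin{proposition}\label{sel}
If $p$ and $q$ are nonequivalent selective ultrafilters, then $\cR_p$ and $\cR_q$ are incompatible.
\end{proposition}

\begin{proof}
Let $Y$ be a $\bo$ space, and let $f,g\colon\bo\to Y$ satisfy $f(p)=g(q)=y$. Suppose that $f$ is not $\cR_p$-trivial and $g$ is not $\cR_q$-trivial. Then $f$ is one-to-one on some $A_0\in p$ and $g$ is one-to-one on some $B_0\in q$. We may assume that the countable set $N=f(A_0)\cup g(B_0)$ does not contain $y$.

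Each point of $N$ lies outside $f(A^*)$ for some $A\in p$. As $p$ is a $P$-point, there is an $A\in p$ with $A\subset A_0$ and $f(A^*)\cap N=\es$. Similarly, there is a $B\in q$ with $B\subset B_0$ and $g(B^*)\cap N=\es$. All accumulation points of $M=f(A)\cup g(B)$ belong to $f(A^*)\cup g(B^*)$, so $M$ is discrete. Its closure is compact.

If $A\supset A'\in p$ and $B\supset B'\in q$, then $y\in\cl{f(A')}\cap\cl{g(B')}$, and $f(A')$ meets $g(B')$ by $(*)$. Hence the one-to-one functions $f\rst A$ and $g\rst B$ carry $p$ and $q$ to the same ultrafilter on $M$. Therefore $p$ and $q$ are equivalent, a contradiction.
\end{proof}

\begin{proposition}[\cite{bla}; see also {\cite[Section~2]{gs}}]\label{ch}
\textup{(CH)} There are $2^\cc$ pairwise nonequivalent selective ultrafilters.
\end{proposition}

\section{Chains of Closed Sets in $\bo$}

\begin{proposition}[Shelah, {\cite[Chapter~III]{sh94}}; see also {\cite[Theorem~2.17]{am}}]\label{guess}
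Let $\mu\ge\om_2$ be a regular cardinal, and let $S=\{\delta<\mu:\operatorname{cf}\delta=\om\}$. There are strictly increasing functions $\eta_\delta\colon\om\to\delta$, $\delta\in S$, such that the range of $\eta_\delta$ is cofinal in $\delta$ and every club in $\mu$ contains the range of some $\eta_\delta$.
\end{proposition}

\begin{assertion}\label{irr}
Let $\psi$ be an irreducible map of a compact space $R$ onto $2^\Gamma$, and let $U$ be clopen in $R$. Then
\begin{itemize}
\item[\rm(1)] $\psi(U)$ depends on a countable set;
\item[\rm(2)] if $\psi(U)$ depends on $E\subset\Gamma$, then so does $\psi(R\setminus U)$.
\end{itemize}
\end{assertion}

\begin{proof}
The set $O=2^\Gamma\setminus\psi(R\setminus U)$ is open and is contained in the closed set $\psi(U)$. Let $V$ be an open set meeting $\psi(U)$. By irreducibility, the nonempty open set $U\cap\psi^{-1}(V)$ contains a whole fiber of $\psi$, so $V$ meets $O$. Thus $\psi(U)=\cl O$, which gives (1). By symmetry, $\psi(R\setminus U)=\cl{2^\Gamma\setminus\psi(U)}$. Complements and closures preserve dependence on $E$, which gives (2).
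\end{proof}

In Propositions~\ref{chain} and~\ref{incomp}, $\mu$ is a fixed regular cardinal with $\om_2\le\mu\le\cc$, and $S$ and $(\eta_\delta)_{\delta\in S}$ are fixed as in Proposition~\ref{guess}.

\begin{proposition}\label{chain}
For every infinite $A\subset\om$, there exist a point $t\in\bo$, infinite closed sets $R_\al\subset\bo$ for $\al<\mu$, and points $x_{\al,n}\in R_\al$ for $\al<\mu$ and $n\in A$ such that
\begin{itemize}
\item[\rm(1)] $R_\al\subset R_\gamma$ whenever $\gamma<\al$;
\item[\rm(2)] $R_\delta\subset\cl{\{x_{\eta_\delta(n),n}:n\in A,\ n\ge m\}}$ for all $\delta\in S$ and $m\in\om$;
\item[\rm(3)] $\bigcap_{\al<\mu}R_\al=\{t\}$.
\end{itemize}
\end{proposition}

\begin{proof}
Since $\mu\le\cc$, the cube $2^\mu$ has a dense subset $\{d_n:n\in A\}$, and there is a map $\varphi$ of $\bo$ onto $2^\mu$. The dense set remains dense after finitely many of its points are removed. For $\al<\mu$, let $T_\al=2^{\mu\setminus\al}$, and let $\varphi_\al\colon\bo\to T_\al$ be $\varphi$ followed by the projection. Call a closed set $K\subset\bo$ \emph{$\al$-large} if $\varphi_\al(K)=T_\al$. Such a set is infinite. By compactness, the intersection of a downward directed family of $\al$-large sets is $\al$-large.

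We proceed by recursion. At step $\al$ we first define an $\al$-large set $K_\al$ contained in $R_\gamma$ for all $\gamma<\al$. We then choose an $\al$-large $R_\al\subset K_\al$ on which $\varphi_\al$ is irreducible, and points $x_{\al,n}\in R_\al$ with
\[
\varphi_\al(x_{\al,n})=d_n\rst(\mu\setminus\al),\qquad n\in A.
\]
Put $K_0=\bo$. For $\al>0$ there are two cases.

{\it Case 1: $\al\in S$.}\enspace
Put
\[
K_\al=\bigcap_{m\in\om}\cl{\{x_{\eta_\al(n),n}:n\in A,\ n\ge m\}}.
\]
As $\eta_\al(n)<\al$, we have $\varphi_\al(x_{\eta_\al(n),n})=d_n\rst(\mu\setminus\al)$. Hence each of the closures above is $\al$-large, and so is $K_\al$. If $\gamma<\al$, then $x_{\eta_\al(n),n}\in R_\gamma$ for all but finitely many $n\in A$, and therefore $K_\al\subset R_\gamma$.

{\it Case 2: $\al\notin S$.}\enspace
Let $\cB_\al$ be the family of all clopen sets $U\subset\bo$ such that, for every $\gamma<\al$, the set $\varphi_\gamma(U\cap R_\gamma)\subset T_\gamma$ depends on $\al\setminus\gamma$. This family contains $\bo$ and is closed under finite unions. By Statement~\ref{irr}(2), it is closed under complements. So it is a Boolean algebra. Take a point $v\in\bigcap_{\gamma<\al}R_\gamma$ and put
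\[
K_\al=\bigcap\{U\cap R_\gamma:\gamma<\al,\ v\in U\in\cB_\al\}.
\]
The family on the right is downward directed. For each of its members, $\varphi_\gamma(U\cap R_\gamma)$ is a nonempty subset of $T_\gamma=2^{\al\setminus\gamma}\times T_\al$ depending on $\al\setminus\gamma$, so it projects onto $T_\al$. Thus every member is $\al$-large, and so is $K_\al$. Note that each $U\in\cB_\al$ either contains $K_\al$ or is disjoint from it.

The recursion is complete, and (1) and (2) hold. To prove (3), let $U\subset\bo$ be clopen. By Statement~\ref{irr}(1), for each $\gamma<\mu$ there is a $\sigma(\gamma)<\mu$ such that $\varphi_\gamma(U\cap R_\gamma)$ depends on $\sigma(\gamma)\setminus\gamma$. Since $\mu\ge\om_2$ is regular, there is an $\al<\mu$ of cofinality $\om_1$ with $\sigma(\gamma)<\al$ for all $\gamma<\al$. Step $\al$ falls under Case~2, and $U\in\cB_\al$. Hence $U$ contains $R_\al$ or is disjoint from it. We see that no clopen set splits the nonempty set $\bigcap_{\al<\mu}R_\al$, so this set is a single point.
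\end{proof}

By compactness and the regularity of $\mu$, the family $\{R_\al:\al<\mu\}$ is a $\lambda$-directed network at $t$ for every infinite $\lambda<\mu$.

\begin{proposition}\label{incomp}
Let $A,A'\subset\om$ be infinite sets with finite intersection. Let $t,R_\al,x_{\al,n}$ and $t',R'_\al,x'_{\al,n}$ be given by Proposition~\ref{chain} for $A$ and $A'$, respectively. Then the networks $\{R_\al:\al<\mu\}$ and $\{R'_\al:\al<\mu\}$ are incompatible.
\end{proposition}

\begin{proof}
Let $Y$ be a $\bo$ space, and let $f,g\colon\bo\to Y$ satisfy $f(t)=g(t')=y$. The compact sets
\[
F_\al=f(R_\al)\cup g(R'_\al),\qquad\al<\mu,
\]
decrease, and each neighborhood of $y$ contains one of them. In particular, $\bigcap_{\al<\mu}F_\al=\{y\}$. For each $\al<\mu$, the set
\[
N_\al=\bigl(\{f(x_{\al,n}):n\in A\}\cup\{g(x'_{\al,n}):n\in A'\}\bigr)\setminus\{y\}
\]
is countable, so there is a $\rho(\al)<\mu$ with $N_\al\cap F_{\rho(\al)}=\es$. The set
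\[
C=\{\gamma<\mu:\rho(\al)<\gamma\text{ for all }\al<\gamma\}
\]
is a club. Choose $\delta\in S$ such that the range of $\eta=\eta_\delta$ lies in $C$. Then
\begin{equation}\label{miss}
N_{\eta(n)}\cap F_{\eta(n+1)}=\es\qquad\text{for all }n\in\om.
\end{equation}

Take $m\in\om$ greater than all elements of $A\cap A'$. For $n\ge m$, put
\[
y_n=\begin{cases}
f(x_{\eta(n),n})&\text{if }n\in A,\\
g(x'_{\eta(n),n})&\text{if }n\in A'.
\end{cases}
\]
Let $P=\{n\in A:n\ge m,\ y_n\ne y\}$ and $P'=\{n\in A':n\ge m,\ y_n\ne y\}$. These sets are disjoint. By \eqref{miss}, we have
\[
y_n\in F_{\eta(n)}\setminus F_{\eta(n+1)}\qquad\text{for }n\in P\cup P'.
\]
So the open set $Y\setminus F_{\eta(n+1)}$ contains $y_n$ and no $y_k$ with $k>n$. It follows that the points $y_n$, $n\in P\cup P'$, are distinct and form a discrete subset of the compact set $F_0$. By $(*)$, the sets
\[
H=\cl{\{y_n:n\in P\}}\quad\text{and}\quad H'=\cl{\{y_n:n\in P'\}}
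\]
are disjoint, so $y$ lies outside one of them.

Suppose that $y\notin H$. Proposition~\ref{chain}(2) gives $f(R_\delta)\subset H\cup\{y\}$. Since $Y\setminus H$ is a neighborhood of $y$, there is an $\al\ge\delta$ with $f(R_\al)\cap H=\es$. Then $f(R_\al)=\{y\}$. If $y\notin H'$, the same argument shows that $g$ is constant on some $R'_\al$.
\end{proof}

\begin{proposition}\label{key}
For every infinite cardinal $\lambda<\cc$, there exist points $t_\nu\in\bo$ and $\lambda$-directed networks $\cR_\nu$ at $t_\nu$, $\nu<\cc$, which are pairwise incompatible.
\end{proposition}

\begin{proof}
If $\cc=\om_1$, then $\lambda=\om$, and Propositions~\ref{sel} and~\ref{ch} apply. If $\cc\ge\om_2$, then $\mu=\max(\lambda^+,\om_2)$ is regular and $\mu\le\cc$. Take $\cc$ infinite subsets of $\om$ with finite pairwise intersections and apply Propositions~\ref{chain} and~\ref{incomp}.
\end{proof}

\section{Homogeneous Subspaces of Products\\ of Fewer Than $\cc$ Spaces}

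\begin{theorem}\label{main}
Let $Y_i$, $i\in I$, be $\bo$ spaces, where $|I|<\cc$, and let $X\subset\prod_{i\in I}Y_i$ be homogeneous. Then $X$ contains no copy of $\bo$, and $\pi_i(K)$ is finite for every compact $K\subset X$ and every $i\in I$.
\end{theorem}

\begin{proof}
Suppose that there is an embedding $e\colon\bo\to X$. Take $t_\nu$ and $\cR_\nu$, $\nu<\cc$, from Proposition~\ref{key} for $\lambda=\max(|I|,\om)$. Fix $z\in X$. For each $\nu$, choose a homeomorphism $h_\nu$ of $X$ taking $e(t_\nu)$ to $z$, and put $e_\nu=h_\nu\circ e$. By Statement~\ref{coord}, there is an $i(\nu)\in I$ such that $\pi_{i(\nu)}\circ e_\nu$ is not $\cR_\nu$-trivial. Since $|I|<\cc$, we have $i(\nu)=i(\nu')=i$ for some $\nu\ne\nu'$. But
\[
\pi_i(e_\nu(t_\nu))=\pi_i(z)=\pi_i(e_{\nu'}(t_{\nu'})),
\]
contrary to the incompatibility of $\cR_\nu$ and $\cR_{\nu'}$.

Now suppose that $K\subset X$ is compact and $\pi_i(K)$ is infinite. Choose points $a_n\in K$, $n\in\om$, whose $i$th coordinates are distinct and form a discrete set. Extend $n\mapsto a_n$ to a map $e\colon\bo\to K$. By Statement~\ref{emb}, $\pi_i\circ e$ is one-to-one. So $e$ is an embedding, which we have shown to be impossible.
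\end{proof}

A compact set lies in the product of its projections. This gives the following corollary; its first two parts answer Questions~1 and~2 of \cite{rez}.

\begin{cor}\label{weight}
Let $X$ be a homogeneous subspace of a product of $\lambda$ many $\bo$ spaces, and let $K\subset X$ be compact.
\begin{itemize}
\item[\rm(1)] If $\lambda$ is finite, then $K$ is finite.
\item[\rm(2)] If $\lambda=\om$, then $K$ is metrizable and zero-dimensional.
\item[\rm(3)] If $\om\le\lambda<\cc$, then $K$ embeds in $2^\lambda$; in particular, $w(K)\le\lambda$.
\end{itemize}
\end{cor}

An infinite homogeneous compact space has no isolated points, so Brouwer's characterization of the Cantor set yields one more consequence.

\begin{cor}
A homogeneous compact subspace of a countable product of $\bo$ spaces is finite or homeomorphic to the Cantor set.
\end{cor}

\section{Products of Arbitrarily Many Spaces}

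If the homogeneous space is the whole product, the number of factors does not matter. The reduction to countably many coordinates in the following proof is modeled on Kunen's argument in \cite{kun90}.

\begin{theorem}\label{products}
Let $X=\prod_{i\in I}Y_i$ be a homogeneous product of $\bo$ spaces. Then all compact subsets of all $Y_i$ are finite.
\end{theorem}

\begin{proof}
Let $I_0$ be the set of those $i$ for which $Y_i$ has an infinite compact subset, and suppose that $j\in I_0$. By Proposition~\ref{key}, there are incompatible $\om$-directed networks $\cR$ at $t$ and $\cR'$ at $t'$. For $i\in I_0$, fix an embedding $g_i\colon\bo\to Y_i$ (Statement~\ref{emb}). Choose $z\in X$ with $\pi_i(z)=g_i(t')$ for all $i\in I_0$.

Let $e\colon\bo\to X$ be a map whose $j$th coordinate is $g_j$ and whose other coordinates are constant. Let $h$ be a homeomorphism of $X$ with $h(e(t))=z$, and put $\psi=\pi_j\circ h^{-1}$. The points $\psi(h(e(n)))=g_j(n)$, $n\in\om$, form a countable discrete set, so they have pairwise disjoint open neighborhoods $V_n\subset Y_j$. By continuity, for each $n$ there is a finite $J_n\subset I$ such that $\psi(x)\in V_n$ whenever $x$ agrees with $h(e(n))$ on $J_n$. Put $J=\bigcup_nJ_n$, and define $e'\colon\bo\to X$ by letting $e'(p)$ agree with $h(e(p))$ on $J$ and with $z$ outside $J$.

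We have $e'(t)=z$ and $\psi(e'(n))\in V_n$ for all $n$. By Statement~\ref{emb}, $\psi\circ e'$ is one-to-one, and hence so is $e'$. The coordinates of $e'$ outside the countable set $J$ are constant, so Statement~\ref{coord} gives an $i\in J$ for which $f=\pi_i\circ e'$ is not $\cR$-trivial. The compact set $f(\bo)$ is infinite, since otherwise $f$ would be constant near $t$ and therefore $\cR$-trivial by (N2). Thus $i\in I_0$ and $f(t)=g_i(t')$. The embedding $g_i$ is not $\cR'$-trivial, and we have a contradiction with the incompatibility of $\cR$ and $\cR'$.
\end{proof}

For subspaces, Theorem~\ref{main} fails at $|I|=\cc$, because the group $2^\cc$ contains $\bo$. We show that even the bound on the weight disappears. The space in the next statement is Uspenskij's \cite{usp}, but with the topology of uniform convergence in place of the product topology.

\begin{assertion}\label{W}
There exist a discrete space $D$ and a homogeneous space $W\subset D^\cc$ such that $W\times\bo$ is homeomorphic to $W$.
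\end{assertion}

\begin{proof}
Let $J$ be a set of cardinality $2^\cc$, and let $W$ consist of all functions $\xi\colon J\to\bo$ which take each value exactly $2^\cc$ times. Let $D$ be the power set of $J$ with the discrete topology. The assignment
\[
\xi\mapsto\bigl(\xi^{-1}(\cl A)\bigr)_{A\subset\om}
\]
is one-to-one and identifies $W$ with a subspace of $D^\cc$. Permutations of $J$ act on $W$ by homeomorphisms, and the action is transitive.

Add a new point $j$ to $J$, and let $W'$ be the space constructed in the same way from $J\cup\{j\}$. It is homeomorphic to $W$. The function $\xi\mapsto(\xi\rst J,\xi(j))$ is a bijection of $W'$ onto $W\times\bo$. It is a homeomorphism, because specifying $\xi^{-1}(\cl A)$ amounts to specifying $(\xi\rst J)^{-1}(\cl A)$ and whether $\xi(j)\in\cl A$.
\end{proof}

The proof of the next statement uses van Douwen's method of embedding $P$-spaces in absolutes of Cantor cubes, as described in \cite{hvm}.

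\begin{assertion}\label{K}
For every uncountable cardinal $\kappa$, there exist an extremally disconnected compact space $Z$, a closed set $K\subset Z$ with $w(K)\ge\kappa$, and a point $u\in K$ such that each point of $K\setminus\{u\}$ has a clopen neighborhood in $K$ which is a singleton or a copy of $\bo$.
\end{assertion}

\begin{proof}
Let $Z$ be the Stone space of the algebra of regular open subsets of $2^\kappa$, and fix $u\in Z$. Flipping the $\al$th coordinate of $2^\kappa$ induces a homeomorphism $\theta_\al$ of $Z$. Put $u_\al=\theta_\al(u)$. The $\al$th coordinate splits $Z$ into two clopen sets, which are interchanged by $\theta_\al$ and preserved by $\theta_\gamma$ for $\gamma\ne\al$. The one not containing $u$ contains $u_\al$ and no other $u_\gamma$. Hence $L=\{u_\al:\al<\kappa\}$ is a discrete set of cardinality $\kappa$, and $K=\cl L$ has weight at least $\kappa$.

Each regular open subset of $2^\kappa$ depends on a countable set. Therefore each clopen neighborhood $U$ of $u$ contains all but countably many points of $L$. In particular, $u\in K$. The set $K\setminus U=\cl{L\setminus U}$ is clopen in $K$, and it is finite or homeomorphic to $\bo$. Such sets cover $K\setminus\{u\}$.
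\end{proof}

\begin{theorem}\label{example}
For every cardinal $\kappa$, there exist an extremally disconnected space $Y$ and a homogeneous space $X\subset Y^\cc$ containing a compact subspace of weight at least $\kappa$.
\end{theorem}

\begin{proof}
We may assume that $\kappa$ is uncountable. Take $D$ and $W$ from Statement~\ref{W} and $Z$, $K$, and $u$ from Statement~\ref{K}. Put
\[
\Sigma=\{x\in K^\om:x_n=u\text{ for all but finitely many }n\},\qquad X=W\times\Sigma.
\]
The space $X$ is zero-dimensional and contains a copy of $K$. It embeds in $Y^\cc$, where $Y=D\oplus Z$ is extremally disconnected. It remains to check homogeneity.

Fix $\xi_0\in W$, and let $o=(\xi_0,(u,u,\dots))\in X$. Given $a=(\xi,x)\in X$, let $s=\{n:x_n\ne u\}$. For $n\in s$, choose a clopen neighborhood $O_n$ of $x_n$ in $K$ which is a singleton or a copy of $\bo$. Requiring the $n$th coordinate to lie in $O_n$ for each $n\in s$ defines a clopen neighborhood of $a$. After the coordinates outside $s$ are renumbered, this neighborhood becomes
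\[
\Bigl(W\times\prod_{n\in s}O_n\Bigr)\times\Sigma,
\]
and the $\Sigma$-coordinate of $a$ becomes $(u,u,\dots)$. The first factor is homeomorphic to the homogeneous space $W$. So there is a homeomorphism of this neighborhood onto $X$ taking $a$ to $o$.

Consequently, for any distinct $a,b\in X$, there is a homeomorphism $h\colon U\to V$ between clopen subsets of $X$ with $h(a)=b$. Shrinking $U$, we may assume that $U\cap V=\es$. The map equal to $h$ on $U$, to $h^{-1}$ on $V$, and to the identity elsewhere is a homeomorphism of $X$ taking $a$ to $b$.
\end{proof}

\begin{cor}\label{exact}
For an infinite cardinal $\lambda$, the following conditions are equivalent:
\begin{itemize}
\item[\rm(1)] $\lambda<\cc$;
\item[\rm(2)] compact subsets of homogeneous subspaces of products of $\lambda$ many $\bo$ spaces have weight at most $\lambda$;
\item[\rm(3)] compact subsets of homogeneous subspaces of $\lambda$th powers of extremally disconnected spaces have weight at most $\lambda$.
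\end{itemize}
\end{cor}

\begin{proof}
Corollary~\ref{weight} shows that (1) implies (2), and (3) is a special case of (2). If $\lambda\ge\cc$, then $Y^\cc$ embeds in $Y^\lambda$, and Theorem~\ref{example} with $\kappa=\lambda^+$ refutes (3).
\end{proof}

\end{document}
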